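\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\PCF}{\mathrm{PCF}_d}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\hcrit}{\hat{h}_{\mathrm{crit}}}
\newcommand{\hCh}{h_{\mathrm{Ch}}}
\newcommand{\supp}{\operatorname{supp}}
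\newcommand{\essmin}{\operatorname{ess.min}}

\begin{document}

\title[Critical collisions]{Critical collisions and the bounded geometry of PCF-special subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeMarco, Mavraki and Ye proved that the moduli space $\M_d$ of rational maps has only finitely many positive-dimensional PCF-special subvarieties of bounded degree, and that the Zariski closure of the postcritically finite maps in a subvariety of bounded degree again has bounded degree. We give a short proof of these theorems and of the relative Bogomolov-type theorem behind them. As in the original argument, equidistribution reduces the problem to showing that two bifurcation measures are not proportional. We do this by making one critical point land on another after $k$ iterations. The two orbits are then tangent, which forces the constant of proportionality to be $d^{-k}$, and there are infinitely many choices of $k$.
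\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 2$, and write $\M_d$ for the variety of M\"obius conjugacy classes of rational maps of degree $d$ on $\bP^1$. A map is postcritically finite when all of its critical points are preperiodic, and the classes of such maps form the set $\PCF\subset\M_d$. An irreducible subvariety of $\M_d$ in which these classes are Zariski dense is called {\bf PCF-special}. Baker and DeMarco conjectured that every such variety comes from relations among critical orbits \cite{BD}.

The purpose of this article is to give a simpler proof of the following two theorems of DeMarco, Mavraki and Ye \cite[Theorems 1.1 and 1.2]{DMY}. We fix a projective embedding of $\M_d$ over $\Q$; the choice affects only the constants. The {\bf degree} of a closed subset is the sum of the degrees of its irreducible components, so a bound on it controls both their number and their individual degrees.

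\begin{theorem}\label{main1}
For each $D\ge 1$ there is a constant $B=B(D,d)$ such that
$$\deg \overline{X\cap\PCF}\le B$$
whenever $X\subset \M_d$ is a complex subvariety with $\deg X\le D$.
\end{theorem}

\begin{theorem}\label{main2}
For each $D\ge1$, the PCF-special subvarieties $X\subset\M_d$ with $\dim X>0$ and $\deg X\le D$ form a finite set.
\end{theorem}

Both theorems extend to points of small height. The {\bf critical height} $\hcrit(f)$ of $f\in\M_d(\Qbar)$ is the sum, with multiplicity, of the canonical heights $\hat h_f(c)$ of its critical points \cite{CS}. It vanishes exactly when $f$ is postcritically finite. For a subvariety $X\subset\M_d$ defined over $\Qbar$, put
$$X[t]=\{f\in X(\Qbar):\hcrit(f)\le t\}.$$
If $X$ is irreducible, let $\essmin(X)$ be the infimum of the $t$ for which $X[t]$ is Zariski dense in $X$. Set $H(X)=\max\{1,\hCh(X)\}$, where $\hCh(X)$ is the Weil height of the Chow form of $X$. Other standard choices of $\hCh$, such as Philippon's, change only the constants.

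\begin{theorem}\label{gap}
For each $D\ge1$ there are $\eps>0$, $B\geq 1$ and a finite set $\cE$ of subvarieties with the following property. If $X\subset\M_d$ is irreducible and defined over $\Qbar$, with $\dim X>0$, $\deg X\le D$ and $X\notin\cE$, then some form over $\Qbar$ of degree $\le B$ vanishes on $X[\eps H(X)]$ but not on $X$. In particular, $\essmin(X)\ge\eps H(X)$ for all such $X$.
\end{theorem}

\begin{theorem}\label{small}
For each $D\ge1$ there are $\eps>0$ and $B\geq1$ such that $\deg\overline{X[t]}\le B$ for every irreducible $X\subset\M_d$ over $\Qbar$ of degree $\le D$ and every $0\le t<\eps$. If $X$ is a curve, the bound holds for $0\le t<\eps H(X)$.
\end{theorem}

Theorem \ref{gap} contains \cite[Theorem 1.6]{DMY}. There is one statement of \cite{DMY} that we do not recover as printed: their Theorem 1.5 asserts the bound of Theorem \ref{small} for $t<\eps H(X)$ in every dimension. The induction in \cite[\S5]{DMY} passes from $X$ to subvarieties $Y\subset X$, and so appears to control only $t<\eps H(Y)$, which can be a much smaller range. In dimension $\ge2$ we prove that statement up to a bounded factor in $t$; see Proposition \ref{sandwich} and Question \ref{q1}.

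\subsection{History and context}
The conjecture of \cite{BD} is a dynamical counterpart of the Andr\'e--Oort conjecture. For curves it was settled by Favre and Gauthier in the polynomial case \cite{FG} and by Ji and Xie in general \cite{JX}. The theorems of \cite{DMY} hold in all dimensions and need no classification. Their proof follows the pattern of the uniform Mordell--Lang theorems \cite{DGH, Ku, GGK}, which was brought into dynamics by Mavraki and Schmidt \cite{MaS} and developed in \cite{DM1}. More recently, Ji and Yap \cite{JY} and DeMarco and Mavraki \cite{DM2} obtained uniform results for split maps of $(\bP^1)^N$ from a non-archimedean rigidity theorem. We use none of these results, and we know of no earlier proof of Theorems \ref{main1} and \ref{main2} other than that of \cite{DMY}.

\subsection{Proof strategy}\label{strategy}
Let $V$ be an irreducible quasiprojective variety of dimension $\ell\ge1$. By a {\bf family} of $r$-dimensional subvarieties of $\M_d$ we mean a closed subvariety $\cX\subset V\times\M_d$ whose generic fiber over $V$ is geometrically irreducible of dimension $r$. It is {\bf maximally varying} if $\la\mapsto X_\la$ is finite-to-one. We write $\cX^m_V$ for its $m$-th fiber power. All the results above follow from the next one, which is \cite[Theorem 1.8]{DMY}.

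\begin{theorem}\label{relative}
If $\cX\to V$ is a maximally varying family over $\Qbar$ with $r\geq 1$, then for some $\eps>0$ the set
$$Z_\eps=\Big\{(\la,f_1,\dots,f_{\ell+1})\in\cX_V^{\ell+1}(\Qbar):\ \sum_{i=1}^{\ell+1}\hcrit(f_i)<\eps H(X_\la)\Big\}$$
fails to be Zariski dense in $\cX_V^{\ell+1}$.
\end{theorem}

We keep the framework of \cite{DMY}. If the theorem fails, the results of Yuan and Zhang \cite{YZ} make any two nonzero bifurcation measures on $\cX_V^{\ell+1}$ proportional. Slicing, as in \cite{MaS}, then gives proportional measures on certain fibers $X_\la$, with a constant $\alpha$ independent of $\la$.

The new step is the way this is contradicted. Take $r=1$, so that the relation reads $T_{c_0}=\alpha T_{c_1}$ for the bifurcation measures of two critical points on a curve $X_\la$. Suppose that at some point of the curve $c_1$ falls transversely onto a repelling cycle and $f^k(c_0)=c_1$. Because $c_1$ is critical, $f^{k+1}(c_0)$ and $f(c_1)$ agree to first order at that point. The small-scale limit of a bifurcation measure at such a point depends only on first-order data, so $d^{k+1}T_{c_0}$ and $d\,T_{c_1}$ have the same limit. Hence $\alpha=d^{-k}$. A normal families argument produces such collisions for infinitely many $k$.

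The collision replaces the parabolic parameters of \cite{DMY}, together with the renormalization theory used to find them and the estimates near them. It also shows at no cost that the second measure is nonzero. We construct the first measure directly from McMullen's theorem on multipliers. As a result we do not need the nonvanishing theorem \cite[Lemma 6.8]{GOV}, Dujardin's description of supports \cite{Du}, or the criterion for non-transverse intersections \cite[Proposition 4.8]{DM1}. Apart from classical complex analysis and one-variable dynamics, the inputs to Theorem \ref{relative} are Theorems \ref{mcmullen} and \ref{YZ}.

Several of the supporting arguments are borrowed. The rescaling in Lemma \ref{zoom} goes back to Tan Lei \cite{Ta}, and for measures to Buff and Epstein \cite{BE}; see also \cite{Ga2}. Lemma \ref{active}(1) is the one-dimensional case of \cite{Du}, which we prove by the method of Schwick \cite{Sc}. The link between independent neutral cycles and bifurcation measures comes from \cite{BB, Ga1, GOV}, and independent multipliers also appear in \cite{DM2}. Section \ref{main proofs} condenses \cite[\S5]{DMY} and \cite[Lemma 4.3]{GGK}.

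\subsection{Questions}
The difference between Theorem \ref{small} and \cite[Theorem 1.5]{DMY} leads to the following problem.

\begin{question}\label{q1}
Let $Y\subset\M_d$ be an irreducible curve over $\Qbar$. Is the number of $f\in Y(\Qbar)$ with $\hcrit(f)<\essmin(Y)$ bounded in terms of $d$ and $\deg Y$?
\end{question}

For $d\ge3$, the curve $Y$ lies on surfaces of bounded degree and arbitrarily large height. Applied to those surfaces, the printed form of \cite[Theorem 1.5]{DMY} would give a positive answer. We do not know whether the answer is positive.

\bigskip
\section{Background on $\M_d$ and its subvarieties}

Here we fix notation and state the results that we quote. Throughout, $\Qbar\subset\C$.

\subsection{The moduli space and rigidity}\label{rigidity}
The variety $\M_d$ is defined over $\Q$ \cite{Si}. The flexible Latt\`es maps form a closed subset $\cL_d\subset\PCF$, which is either empty or a finite union of curves. Thurston's rigidity theorem \cite{DH} implies that $\PCF\setminus\cL_d\subset\M_d(\Qbar)$.

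\begin{theorem}[McMullen {\cite[Corollary 2.3]{Mc1}}; see also {\cite[\S4.5]{Si}}]\label{mcmullen}
For $N$ large, a point of $\M_d\setminus\cL_d$ is determined up to finitely many choices by the multipliers of its cycles of period $\le N$.
\end{theorem}

\subsection{Marked points}\label{marked}
Let $\Lambda$ be a complex manifold. A {\bf marked point} on $\Lambda$ consists of a holomorphic family $(f_w)_{w\in\Lambda}$ of maps of degree $d$ and a holomorphic map $a:\Lambda\to\bP^1$. We denote it by $a$, and we write $f^k(a)$ for the marked point $w\mapsto f_w^k(a(w))$. Different marked points may belong to different families. We call $a$ {\bf active} at $w_0$ if $\{f^k(a)\}_k$ is not normal on any neighborhood of $w_0$.

We call $a$ {\bf prerepelling} at $w_0$ if some $f^k(a)(w_0)$ is a repelling periodic point of $f_{w_0}$. Let $p(w)$ be the holomorphic continuation of that periodic point. The difference $f^k(a)-p$, computed in a chart of $\bP^1$, is a {\bf defining function} for $a$ near $w_0$. Up to a nonzero scalar, its differential at $w_0$ does not depend on $k$ or on the chart. A tuple $\ba=(a_1,\dots,a_n)$, with $n=\dim\Lambda$, is {\bf transverse} at $w_0$ if all $a_i$ are prerepelling at $w_0$ and the differentials of their defining functions form a basis of $T^*_{w_0}\Lambda$.

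We use two standard sources of activity, both for $\Lambda$ a disk.
\begin{itemize}
\item[(A1)] If $a$ is prerepelling at $w_0$ and its defining function is not identically zero, then $a$ is active at $w_0$. Indeed, each further turn around the cycle multiplies the leading Taylor coefficient by the multiplier.
\item[(A2)] Suppose that all critical points of $f$ are marked. If a holomorphically varying periodic point has nonconstant multiplier $m$ with $|m(w_0)|=1$, then some critical point is active at $w_0$; see \cite{MSS} and \cite[Theorem 4.2]{Mc2}.
\end{itemize}

\subsection{Bifurcation currents}
A family $f$ has a Green current $\hat T_f$ on $\Lambda\times\bP^1$. This is a closed positive $(1,1)$-current with continuous local potentials. Its restriction to $\{w\}\times\bP^1$ is the equilibrium measure $\mu_{f_w}$, whose support is the Julia set. The {\bf bifurcation current} $T_a$ is the pullback of $\hat T_f$ by $w\mapsto(w,a(w))$ \cite{De, DF}. It satisfies
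$$T_{f^k(a)}=d^k\,T_a\qquad\text{and}\qquad T_a\wedge T_a=0;$$
see \cite{DF, Du}. Currents with continuous potentials can be restricted to submanifolds and wedged together, and the products are continuous under locally uniform convergence of potentials \cite{BT}. For a tuple $\ba$ we put $T_\ba=T_{a_1}\wedge\dots\wedge T_{a_n}$. When $n=\dim\Lambda$, this is a positive measure.

\subsection{Heights and equidistribution}
A sequence in a variety over $\Qbar$ is {\bf generic} if each proper closed subset defined over $\Qbar$ contains only finitely many of its terms.

\begin{theorem}[Yuan--Zhang]\label{YZ}
Let $W$ be a smooth, geometrically irreducible quasiprojective variety of dimension $n$ over a number field $K\subset\C$. Let $\ba=(a_1,\dots,a_n)$ be algebraic marked points over $K$, for families $f_1,\dots,f_n$, with $T_\ba\ne0$. Put $\hat h_\ba(w)=\sum_i\hat h_{f_{i,w}}(a_i(w))$.
\begin{enumerate}
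\item For any morphism $\psi:W\to\bP^m$ there is $\gamma>0$ such that $\hat h_\ba\ge\gamma\, h\circ\psi-1$ on the $\Qbar$-points of a dense Zariski open set. Here $h$ is the Weil height.
\item If $(w_j)$ is generic and $\hat h_\ba(w_j)\to0$, then the uniform probability measures on the $\mathrm{Gal}(\Qbar/K)$-orbits of $w_j$ converge weakly on $W(\C)$ to a positive multiple of $T_\ba$.
\end{enumerate}
\end{theorem}

These are Theorems 1.3.2 and 1.4.2 of \cite{YZ}, applied to the graph of $\ba$ and the map $(f_1,\dots,f_n)$ of $W\times(\bP^1)^n$. On the graph, the top power of the curvature of the canonical line bundle is $(\sum_i T_{a_i})^n=n!\,T_\ba$. Its nonvanishing makes the graph non-degenerate in the sense of \cite[\S6.2]{YZ}. For related equidistribution theorems, see \cite{Ku, Ga3}.

\subsection{Maximal variation}\label{chow}
Let $\cX\to V$ be a maximally varying family. We are always free to shrink $V$. We therefore assume that $V$ is smooth, that $\cX\to V$ is flat with irreducible fibers, and that the Chow form of $X_\la$ defines a morphism on $V$. Then $\cX_V^m$ is irreducible of dimension $\ell+mr$. The next lemma is \cite[Proposition 2.1]{DMY}, for which we give a direct proof.

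\begin{lemma}\label{finite}
The projection $\cX_V^\ell\to\M_d^{\,\ell}$ is generically finite onto its image.
\end{lemma}

\begin{proof}
Fix $\la_0\in V$. We choose $x_1,\dots,x_\ell\in X_{\la_0}$ in turn so that
$$V_j=\{\la\in V: x_1,\dots,x_j\in X_\la\}$$
has dimension $\le\ell-j$. Each positive-dimensional component of $V_{j-1}$ contains a $\la$ with $X_\la\ne X_{\la_0}$, and it suffices to take $x_j\in X_{\la_0}$ outside these finitely many $X_\la$. The fiber over $(x_1,\dots,x_\ell)$ is then finite and nonempty. The lemma follows by semicontinuity of fiber dimension.
\end{proof}

\bigskip
\section{Bifurcation measures on the fiber powers}

The goal of this section is Proposition \ref{two measures}, which provides two nonproportional measures on an \'etale cover of an open subset of $\cX_V^{\ell+1}$.

\subsection{Two local lemmas}

\begin{lemma}\label{active}
Let $a$ be a marked point on a disk, active at $0$, and let $U$ be a neighborhood of $0$.
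\begin{enumerate}
\item The marked point $a$ is transverse at some point of $U$.
\item If $b$ is a marked point of the same family and $b(0)$ is in the Julia set of $f_0$, then for infinitely many $k$ the equation $f^k(a)=b$ has a solution in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Zalcman's lemma \cite{Za}, there are $t_j\to0$, $\delta_j\to0$ and $k_j\to\infty$ such that $f^{k_j}(a)(t_j+\delta_j\zeta)$ converges locally uniformly on $\C$ to a nonconstant meromorphic function $g(\zeta)$.

By Nevanlinna's theorem on totally ramified values \cite[Chapter 2]{Ha}, all but at most four points of $\bP^1$ have a simple preimage under $g$. Choose a repelling periodic point $p(0)$ of $f_0$ that has one, and let $p(t)$ be its continuation. By Hurwitz's theorem, for large $j$ the equation $f^{k_j}(a)=p$ has a simple root in $U$. This proves (1).

The backward orbit of $b(0)$ is infinite, so by Picard's theorem $f_0^m\circ g$ takes the value $b(0)$ for some $m$. By Hurwitz's theorem again, $f^{k_j+m}(a)=b$ has a root in $U$ for all large $j$.
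\end{proof}

\begin{lemma}\label{zoom}
Let $\ba=(a_1,\dots,a_n)$ be transverse at $w_0$.
\begin{enumerate}
\item We have $w_0\in\supp T_\ba$.
\item Let $b_1$ be a marked point of the same family as $a_1$, with the same value and differential as $a_1$ at $w_0$. Then $\bb=(b_1,a_2,\dots,a_n)$ is also transverse at $w_0$. If $T_\bb=\beta\, T_\ba$ near $w_0$ for a constant $\beta$, then $\beta=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use coordinates with $w_0=0$. Replacing all the marked points by their $N$-th iterates, for a single large $N$, we may assume that each $a_i(0)$ is a repelling periodic point.

Consider one $a=a_i$. Let $p(w)$ be the continuation of $a(0)$, with period $q$ and multiplier $m(w)$. Koenigs linearization with parameters \cite[\S8]{Mi} gives a holomorphic map $\phi(w,\zeta)\in\bP^1$, defined for $w$ near $0$ and $\zeta\in\C$, with
$$\phi(w,0)=p(w),\qquad \partial_\zeta\phi(w,0)\ne0,\qquad f^q_w(\phi(w,\zeta))=\phi(w,m(w)\zeta).$$
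Write $a(w)=\phi(w,z(w))$ with $z(0)=0$. The differential $L$ of $z$ at $0$ is a nonzero multiple of that of the defining function of $a$.

For small $\delta>0$, define $k=k(\delta)$ by $1\le\delta|m(0)|^k<|m(0)|$. Let $\delta\to0$ along a sequence, the same for all $i$, on which $\delta\, m(0)^k$ converges to some $\kappa\ne0$. Since $k\delta\to0$, we have $(m(\delta w)/m(0))^k\to1$. Hence
$$f^{qk}(a)(\delta w)=\phi\big(\delta w,\;m(\delta w)^kz(\delta w)\big)\longrightarrow\phi(0,\kappa L(w))$$
locally uniformly for $w\in\C^n$. Put $S_\delta(w)=\delta w$. The current $d^{qk}S_\delta^*T_a$ is the pullback of $\hat T_f$ by $w\mapsto(\delta w,f^{qk}(a)(\delta w))$. So it converges, with locally uniform convergence of potentials, to $(\kappa L)^*\nu$, where $\nu=\phi(0,\cdot)^*\mu_{f_0}$. The measure $\nu$ is nonzero because $p(0)$ is in the Julia set.

Restoring the index $i$ and taking products, we get
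\begin{equation}\label{limit}
d^{\,q_1k_1+\dots+q_nk_n}\,S_\delta^*T_\ba\longrightarrow\bigwedge_{i=1}^n(\kappa_iL_i)^*\nu_i .
\end{equation}
By transversality, the forms $\kappa_iL_i$ are linear coordinates on $\C^n$. In these coordinates the limit is the nonzero measure $\nu_1\otimes\dots\otimes\nu_n$. This proves (1).

Replacing $a_1$ by $b_1$ changes none of $q_1,k_1,\kappa_1,L_1,\nu_1$. So $\bb$ is transverse, and \eqref{limit} holds for $T_\bb$ with the same normalization and the same nonzero limit. This proves (2).
\end{proof}

\subsection{A measure over $\cX_V^\ell$}
From now on $\cX\to V$ is as in Theorem \ref{relative}, with $V$ shrunk as in \S\ref{chow}. Over a finite extension of $\Qbar(\cX)$, the generic point of $\cX$ is represented by a rational map whose critical points are all rational. Spreading out gives an irreducible affine variety $\cY$ over $\Qbar$, \'etale over $\cX$ and smooth over $V$, which carries a family $f$ with all critical points marked. Denote its fibers over $V$ by $Y_\la$.

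Let $\Lambda$ be a connected component of $\cY^\ell_V$. It is smooth of dimension $n=\ell(r+1)$ and \'etale over $\cX_V^\ell$. We write its points as $w=(\la,y_1,\dots,y_\ell)$. A critical point $c$ on $\cY$ and an index $i$ give a marked point $w\mapsto c(y_i)$ for the family $f_{y_i}$. We call it a critical point {\bf from the $i$-th factor}.

\begin{proposition}\label{first measure}
Some $n$-tuple $\bc$ of critical points on $\Lambda$ is transverse at some point $w_0$.
\end{proposition}

\begin{proof}
By maximal variation, the image of $\cX$ in $\M_d$ has dimension $\ge r+1\ge2$. So for general $w$ none of the maps $f_{y_i}$ lies in $\cL_d$. By Lemma \ref{finite} and Theorem \ref{mcmullen}, their multipliers, viewed as algebraic functions on $\Lambda$, generate a field of transcendence degree $n$ over $\C$. Choose $n$ periodic points whose multipliers $m_1,\dots,m_n$ are algebraically independent.

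The statement is local, so we may pass to an \'etale cover of an open subset of $\Lambda$. We choose one on which these periodic points are single-valued and the map $(m_1,\dots,m_n)$ to $\C^n$ is \'etale. The image of this map is Zariski open, so it meets the Zariski dense set $(S^1)^n$.

We now exchange the multipliers for defining functions, one at a time. Suppose that at a point $w$ we have local coordinates
$$(z_1,\dots,z_{j-1},m_j,\dots,m_n),\qquad |m_j(w)|=\dots=|m_n(w)|=1,$$
where $z_1,\dots,z_{j-1}$ are defining functions of critical points prerepelling at $w$. We have just arranged this for $j=1$. Let $\Delta$ be a small disk through $w$ on which all coordinates except $m_j$ are constant. By (A2), some critical point $c$ is active at $w$ along $\Delta$. By Lemma \ref{active}(1), $c|_\Delta$ is transverse at a nearby point $w'\in\Delta$. If $z_j$ is the defining function of $c$ at $w'$, then $dz_j$ is nonzero on $T_{w'}\Delta$. So $(z_1,\dots,z_j,m_{j+1},\dots,m_n)$ are coordinates of the same kind at $w'$. After $n$ steps we are done.
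\end{proof}

Fix such $\bc$ and $w_0$, and put $\mu=T_\bc$. By Lemma \ref{zoom}, $\mu\ne0$. We next find collisions in its support.

\begin{proposition}\label{collision}
There are an index $i$ and critical points $c_0,c_1,\dots,c_r$ on $\cY$ with the following property. For infinitely many $k$, there is a point $w=(\la,y_1,\dots,y_\ell)\in\supp\mu$ at which
\begin{enumerate}
\item the restriction of $(c_1,\dots,c_r)$ to $Y_\la$ is transverse at $y_i$, and
\item $f^k(c_0)(y_i)=c_1(y_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\bc$ has $\ell(r+1)$ entries, at least $r+1$ of them come from a single factor, say the $i$-th. Let $E\subset T_{w_0}\Lambda$ be the $r$-dimensional subspace obtained by moving only $y_i$ within its fiber. The differentials of the $n$ defining functions span $E^*$, and those from the other factors vanish on $E$. So there are $r$ entries $c_1,\dots,c_r$ from the $i$-th factor for which (1) holds at $w_0$. Let $c_0$ be another entry from that factor.

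Let $\Gamma$ be a disk through $w_0$ cut out by the defining functions of the $n-1$ entries other than $c_0$. Take it so small that, at each of its points, these entries are prerepelling with independent differentials and (1) holds.

We claim that if $c_0|_\Gamma$ is active at $w\in\Gamma$, then $w\in\supp\mu$. Indeed, by Lemma \ref{active}(1), $w$ is a limit of points at which $c_0|_\Gamma$ is transverse. At those points $\bc$ is transverse on $\Lambda$, so they lie in the closed set $\supp\mu$ by Lemma \ref{zoom}(1).

By (A1), $c_0|_\Gamma$ is active at $w_0$. Also $c_1$ lies in the Julia set at $w_0$. So for infinitely many $k$, Lemma \ref{active}(2) gives a point $w\in\Gamma$ satisfying (2). At $w$ the point $c_0$ is prerepelling, because $c_1$ is. Its defining function on $\Gamma$ is not identically zero near $w$; otherwise $c_0$ would be preperiodic on all of $\Gamma$, and could not be active at $w_0$. By (A1) and the claim, $w\in\supp\mu$.
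\end{proof}

\subsection{Two measures over $\cX_V^{\ell+1}$}
Let $W$ be the connected component of $\Lambda\times_V\cY$ containing the section $w\mapsto(w,y_i)$, with $i$ as in Proposition \ref{collision}. It is smooth of dimension $n+r$, defined over $\Qbar$, and \'etale over $\cX_V^{\ell+1}$. Its fiber $W_w$ over $w\in\Lambda$ is an open subset of $Y_\la$ containing $y_i$. On $W$, consider the tuples
$$\ba=(\bc,\,c_1,c_2,\dots,c_r),\qquad \bb=(\bc,\,c_0,c_2,\dots,c_r),$$
where $\bc$ is pulled back from $\Lambda$ and the last $r$ entries are pulled back from the new factor $\cY$.

\begin{proposition}\label{two measures}
The measures $T_\ba$ and $T_\bb$ are nonzero and are not proportional.
\end{proposition}

\begin{proof}
Let $\sigma_w$ and $\tau_w$ be the measures on $W_w$ defined by the tuples $(c_1,c_2,\dots,c_r)$ and $(c_0,c_2,\dots,c_r)$. For a continuous function $\varphi$ with compact support in $W$, the integrals $\sigma_w(\varphi)$ and $\tau_w(\varphi)$ are continuous in $w$, because the potentials are continuous. Moreover,
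\begin{equation}\label{slice}
T_\ba(\varphi)=\int_\Lambda\sigma_w(\varphi)\,d\mu(w),\qquad
T_\bb(\varphi)=\int_\Lambda\tau_w(\varphi)\,d\mu(w).
\end{equation}
To see this, work in local product charts. If the last $r$ potentials are smooth, \eqref{slice} is Fubini's theorem, since $\mu$ has top degree on $\Lambda$. The general case follows by uniform approximation with smooth plurisubharmonic functions. The Chern--Levine--Nirenberg inequality keeps the integrands bounded as we pass to the limit.

Take $k$ and $w$ as in Proposition \ref{collision}, and let $y$ vary in $W_w$ near $y_i$. Since $c_1(y)$ is a critical point of $f_y$, in local charts we have
$$f^{k+1}(c_0)(y)-f(c_1)(y)=O\big(|f^k(c_0)(y)-c_1(y)|^2\big)=O\big(|y-y_i|^2\big).$$
So Lemma \ref{zoom} applies on $W_w$, at $y_i$, to the tuples
$$(f(c_1),c_2,\dots,c_r)\qquad\text{and}\qquad(f^{k+1}(c_0),c_2,\dots,c_r).$$
Their measures are $d\cdot\sigma_w$ and $d^{k+1}\cdot\tau_w$, and the lemma shows that both are nonzero. Since $w\in\supp\mu$, continuity and \eqref{slice} give $T_\ba\ne0$ and $T_\bb\neq0$.

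Suppose that $T_\bb=\alpha T_\ba$. Multiplying $\varphi$ by functions on $\Lambda$ in \eqref{slice}, we see that the continuous function $w\mapsto\tau_w(\varphi)-\alpha\sigma_w(\varphi)$ vanishes on $\supp\mu$. Thus $\tau_w=\alpha\sigma_w$ for every $w\in\supp\mu$. For $k$ and $w$ as above, Lemma \ref{zoom}(2) then gives
$$\alpha\,d^{k}=1.$$
This cannot hold for two different values of $k$.
\end{proof}

\begin{remark}
It is essential that the marked points be critical. For the constant family $z\mapsto z^2$ over $(\la,x,y)\in(\C^*)^3$, the tuples $(x,\la x,y)$ and $(x,\la x,\la y)$ both define the Haar measure of $(S^1)^3$.
\end{remark}

\bigskip
\section{Proof of Theorem \ref{relative}}

Suppose that $Z_\eps$ is Zariski dense for every $\eps>0$. The map $W\to\cX_V^{\ell+1}$ is \'etale, so the preimage of each $Z_\eps$ is Zariski dense in $W$. There are only countably many closed subsets of $W$ over $\Qbar$. We can therefore choose a generic sequence $u_j\in W(\Qbar)$ with $u_j$ lying over a point of $Z_{1/j}$. Let $\la_j$ be the image of $u_j$ in $V$. Every entry of $\ba$ and $\bb$ is a critical point, so
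\begin{equation}\label{heights}
\hat h_\ba(u_j),\ \hat h_\bb(u_j)\ \le\ \frac{n+r}{j}\,\max\{1,\hCh(X_{\la_j})\}.
\end{equation}

Since $T_\ba\ne0$, Theorem \ref{YZ}(1) gives $\gamma>0$ with $\hat h_\ba(u_j)\ge\gamma\,\hCh(X_{\la_j})-1$ for all large $j$. Comparing with \eqref{heights}, we see that $\hCh(X_{\la_j})$ is bounded. Then \eqref{heights} shows that $\hat h_\ba(u_j)\to0$ and $\hat h_\bb(u_j)\to0$.

Now apply Theorem \ref{YZ}(2) to $\ba$ and to $\bb$, over a common field of definition. The Galois orbits of the $u_j$ equidistribute to a positive multiple of $T_\ba$ and also to a positive multiple of $T_\bb$. This contradicts Proposition \ref{two measures}. \qed

\bigskip
\section{Proofs of Theorems \ref{main1}, \ref{main2}, \ref{gap}, and \ref{small}}\label{main proofs}

We use three standard facts about degrees \cite{He}. First, $\deg(X\cap Y)\le\deg X\cdot\deg Y$. Second, a subvariety of degree $\le D$ is cut out by forms of degree $\le D$. Third, the common zero set in $\M_d$ of any collection of forms of degree $\le D$ has degree bounded in terms of $D$ and $d$.

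\begin{proof}[Proof of Theorem \ref{gap}]
Fix $r\ge1$. The irreducible $r$-dimensional subvarieties of $\M_d$ of degree $\le D$ are parameterized by a constructible subset of a Chow variety over $\Qbar$. Let $V$ be an irreducible locally closed subvariety of this set, of dimension $\ell\ge1$. It suffices to prove the conclusion, with some $\eps$ and $B$, on a dense open subset of $V$. Noetherian induction then leaves finitely many points, which form $\cE$.

The tautological family $\cX\to V$ is maximally varying. By Theorem \ref{relative}, there are $\eps_0>0$ and a multihomogeneous form $P(\la,x_1,\dots,x_{\ell+1})$ over $\Qbar$ that vanishes on $Z_{\eps_0}$ but not on $\cX_V^{\ell+1}$. Let $B$ bound its degree in each $x_j$, and set $\eps=\eps_0/(\ell+2)$. For all $\Qbar$-points $\la$ of a dense open subset of $V$, the form $P_\la=P(\la,\cdot)$ is not identically zero on $X_\la^{\ell+1}$. It does vanish on $\Sigma^{\ell+1}$, where $\Sigma=X_\la[\eps H(X_\la)]$.

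Let $j\ge1$ be minimal such that $P_\la$ is nonzero at some $\Qbar$-point of $X_\la^{j}\times\Sigma^{\ell+1-j}$. Freeze all variables but the $j$-th at that point. The resulting form has degree $\le B$ and does not vanish on $X_\la$. By the minimality of $j$, it vanishes on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Take $\eps$, $B$ and $\cE$ from Theorem \ref{gap}. If $X\in\cE$ has $\essmin(X)>0$, then $X[t]$ is not Zariski dense for some $t>0$. We can remove such an $X$ from $\cE$ by decreasing $\eps$ and increasing $B$. So we may assume that $\essmin(X)=0$ for all $X\in\cE$. For these $X$, the set $\overline{X[t]}$ is $X$ when $t>0$ and $\overline{X[0]}$ when $t=0$. This is a finite list of closed sets, so their degrees are bounded.

Now let $X\notin\cE$ have positive dimension, and let $t\le\eps H(X)$. Intersecting $X$ with the hypersurface given by Theorem \ref{gap}, we get
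\begin{equation}\label{cut}
X[t]=Y_1[t]\cup\dots\cup Y_s[t],\qquad \dim Y_j<\dim X,\qquad \sum_j\deg Y_j\le DB,
\end{equation}
with each $Y_j$ irreducible and defined over $\Qbar$. If $X$ is a curve, then $\#X[t]\le DB$. In general, the theorem follows from \eqref{cut} by induction on $\dim X$, for all $D$ at once, decreasing $\eps$ at each step.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Let $X\subset\M_d$ be a complex subvariety of degree $\le D$, cut out by forms of degree $\le D$. Expand their coefficients in a basis of $\C$ over $\Qbar$. We obtain forms over $\Qbar$ whose zero set $X'\subset X$ in $\M_d$ contains $X\cap\M_d(\Qbar)$ and has bounded degree. By \S\ref{rigidity},
$$\overline{X\cap\PCF}=(X\cap\cL_d)\cup\overline{X'[0]}.$$
The first set on the right has degree $\le D\deg\cL_d$. The second has bounded degree by Theorem \ref{small}, applied to the components of $X'$. This proves Theorem \ref{main1}.

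Suppose that $X$ is PCF-special of positive dimension. Then either $X$ is a component of $\cL_d$, or $X=X'$ is defined over $\Qbar$ and $X[0]$ is Zariski dense. In the second case $X$ belongs to the finite set $\cE$ of Theorem \ref{gap}. This proves Theorem \ref{main2}.
\end{proof}

We finish with our substitute for \cite[Theorem 1.5]{DMY} in higher dimension. It puts no restriction on $t$.

\begin{proposition}\label{sandwich}
For each $D\geq1$ there are constants $B$ and $C\geq1$ with the following property. For every irreducible $X\subset\M_d$ over $\Qbar$ of degree $\le D$ and every $t\ge0$, there is a closed set $Z$ of degree $\le B$ with
$$X[t]\subset Z\subset\overline{X[Ct]}.$$
\end{proposition}

\begin{proof}
We induct on $\dim X$, with $\eps$ and $\cE$ as in the proof of Theorem \ref{small}. If $X$ is a point or $X\in\cE$, take $Z=\overline{X[t]}$. Otherwise, if $t\le\eps H(X)$, apply the induction hypothesis to the varieties $Y_j$ in \eqref{cut}.

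There remains the case $t>\eps H(X)$. On $\M_d(\Qbar)$, the critical height is at most a constant times $1+h$, where $h$ is the Weil height \cite{In}. By Zhang's inequality \cite[Theorem 5.2]{Zh}, the essential minimum of $h$ on $X$ is at most a constant times $H(X)$. Hence $\essmin(X)\le C'H(X)$ for some $C'=C'(D,d)$. If $C\geq C'/\eps$, then $X[Ct]$ is Zariski dense in $X$, and we take $Z=X$.
\end{proof}

\bigskip
\end{document}
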